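\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\g}{\mathfrak g}
\renewcommand{\b}{\mathfrak b}
\renewcommand{\u}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\title{Orbits in Dynkin curves and the highest short root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

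\begin{abstract}
Let $e$ be a subregular nilpotent element in the Lie algebra of a simple
algebraic group $G$, in zero or good characteristic. Goodwin, Hille and
R\"ohrle determined the orbits of $C_G(e)^\circ$ in the Springer fibre of
$e$, using matrix calculations in the classical types and computer
calculations in the exceptional types. We give a short proof of their
theorem that treats all types at once. It identifies the fixed points of
$C_G(e)^\circ$ with the critical points of a single monomial, whose
exponents are the coefficients of the highest short root.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a simple algebraic group
over $k$, in characteristic zero or a good prime. Fix an element $e$ of the
subregular nilpotent orbit $\cO$ in $\g = \Lie G$. Its Springer fibre
$\cB_e$, which consists of the Borel subgroups whose Lie algebra contains
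$e$, is a \emph{Dynkin curve}: a union of projective lines, each labelled by
a simple root. The connected centralizer $C_G(e)^\circ$ acts on each of
these lines.

The orbits were determined by S.~M.~Goodwin, L.~Hille and G.~R\"ohrle in
\cite[Thm.\ 2.2]{GHR}. For simply laced $G$, the line labelled by $\alpha$
has finitely many orbits when $\alpha$ has coefficient $1$ in the highest
root, and is fixed pointwise otherwise. For the other groups the same rule
applies after unfolding the Dynkin diagram. Their proof goes type by type.
It uses Slodowy's description of the reductive part of $C_G(e)$, explicit
orbit representatives in the four classical series, and the computer
calculations of \cite{Go} for the exceptional groups. We are not aware of
another proof in the literature.

\smallskip

In this note we prove the full theorem by one argument, which also shows
where the coefficients come from. Let $B$ be a Borel subgroup, $\u$ the Lie
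algebra of its unipotent radical, and $x_\beta$ the coordinate on $\u$
belonging to the simple root $\beta$. Write the highest \emph{short} root as
$\theta = \sum n_\beta \beta$ and put $x^\theta = \prod x_\beta^{n_\beta}$.
We show that for $y \in \cO \cap \u$,
\[
C_G(y)^\circ \subseteq B
\quad \Longleftrightarrow \quad
y \text{ is a critical point of } x^\theta .
\]
The orbits can be read off from this. There are two steps. The condition on
the left says that $\u$ is tangent to $\cO$ at $y$ (Lemma \ref{L:tangent}),
and the equations of $\overline{\cO}$ restrict on $\u$ to the multiples of
$x^\theta$ (Lemma \ref{L:ideal}). Neither step needs orbit representatives,
the structure of $C_G(e)$, or a computer.

\smallskip

Both steps have antecedents. The tangent space calculation in Lemma
\ref{L:tangent} is R.~W.~Richardson's argument from \cite{Ri}, applied to
$B$ as well as to $G$; for separability of orbit maps on $\u$ see also
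\cite{Go2}. The work closest to Lemma \ref{L:ideal} is that of B.~Broer
\cite[Thm.\ 4.9]{Br}. He proved over $\mathbb C$ that the ideal of
$\overline{\cO}$ in the nilpotent variety is generated by a simple module of
highest weight $\theta$; see \cite{JS} for a generalization, and \cite{KLT}
for the underlying cohomology vanishing in good characteristic. Over
$\mathbb C$ our lemma can be deduced from his theorem, and the function
constructed in its proof is one of his generators. The lemma asks for much
less, however, and we prove it directly, without cohomology. The idea of
recognizing $\theta$ as a minimal dominant element is modelled on M.~Artin's
fundamental cycle \cite{Ar}, although no result on surface singularities is
used.

\smallskip

Apart from the basic theory of reductive groups, we rely on the description
of $\cB_e$ as a Dynkin curve and on two standard facts, which are stated at
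the start of Section \ref{S:proof}. Our general reference for nilpotent
orbits is \cite{Ja}.

\section{Preliminaries and statements of results}
\label{S:statements}

\subsection{Notation}
We keep $G$, $B$, $\u$, $\cO$ and $e$ as above, and put $\b = \Lie B$. The
adjoint action is written $g \cdot y$. Choose a maximal torus $T$ of $B$,
and regard characters of $T$ as characters of $B$. Let $\Pi$ be the base of
the root system for which the roots in $\u$ are positive, numbered as in
\cite{Bou}, and let $\Delta$ be the Dynkin diagram. We fix a Weyl group
invariant inner product $(\,,)$ on the real span of $\Pi$. The highest short
root
\[
\theta = \sum_{\beta \in \Pi} n_\beta \beta
\]
is dominant, and every $n_\beta$ is at least $1$. If $G$ is simply laced,
all roots count as short, so that $\theta$ is the highest root.

For $\beta \in \Pi$, let $P_\beta \supset B$ be the corresponding minimal
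parabolic subgroup and $\u_\beta$ the Lie algebra of its unipotent radical.
Then $\u_\beta$ is a hyperplane in $\u$, and it is the largest
$P_\beta$-stable subspace of $\u$. Let $x_\beta$ be a linear form on $\u$
with kernel $\u_\beta$. Given $\mu = \sum m_\beta \beta$ with integers
$m_\beta \ge 0$, we set $x^\mu = \prod x_\beta^{m_\beta}$. Thus
\begin{equation} \label{e:weight}
x^\mu(b \cdot y) = \mu(b)\, x^\mu(y) \qquad (b \in B,\ y \in \u).
\end{equation}

\subsection{Dynkin curves}
We identify $\cB_e$ with $\{gB \in G/B \mid g^{-1} \cdot e \in \u\}$ and
recall the following from \cite[\S 3.10]{St}. The group $C_G(e)$ has
dimension $\dim T + 2$, and $\cO \cap \u_\alpha$ is dense in $\u_\alpha$ for
each $\alpha \in \Pi$. The irreducible components of $\cB_e$ are the
projective lines of the form $gP_\alpha/B$ that it contains; such a
component is called a \emph{line of type $\alpha$}. Distinct lines of one
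type are disjoint. For $\alpha \ne \beta$, some line of type $\alpha$ meets
some line of type $\beta$ exactly when $\alpha$ and $\beta$ are adjacent in
$\Delta$.

Let $gB \in \cB_e$ and $y = g^{-1} \cdot e$. Then $gP_\beta/B \subseteq
\cB_e$ means that $P_\beta \cdot y \subseteq \u$, that is, $y \in \u_\beta$.
Hence
\begin{equation} \label{e:lines}
gB \text{ lies on a line of type } \beta
\quad \Longleftrightarrow \quad x_\beta(y) = 0.
\end{equation}

The theorem in \cite{GHR} is phrased using the associated simply laced
diagram $\widehat\Delta$ of \cite[\S 6.2]{Sl} and its highest root
$\widehat\rho$. Each $\alpha \in \Pi$ corresponds to an orbit of nodes of
$\widehat\Delta$ under a group of diagram automorphisms, and
$\widehat\alpha$ denotes any node in this orbit. For simply laced $G$ we
take $\widehat\Delta = \Delta$ and $\widehat\alpha = \alpha$. The other
cases are shown in Table \ref{t:fold}, where roots are given by their
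coefficients, taken from \cite[Planches I--IX]{Bou}. We see that
\emph{the coefficient of $\widehat\alpha$ in $\widehat\rho$ is always
$n_\alpha$}. The table is needed only for this translation.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|cc|cc|l|}
\hline
$\Delta$ & $\theta$ & $\widehat\Delta$ & $\widehat\rho$ &
Orbits corresponding to $\alpha_1, \alpha_2, \dots$ \\
\hline
$B_r$ & $1 \cdots 1$ & $A_{2r-1}$ & $1 \cdots 1$ &
$\{1,2r-1\}, \dots, \{r-1,r+1\}, \{r\}$ \\
$C_r$ & $12 \cdots 21$ & $D_{r+1}$ & $12 \cdots 211$ &
$\{1\}, \dots, \{r-1\}, \{r,r+1\}$ \\
$F_4$ & $1232$ & $E_6$ & $122321$ & $\{1,6\}, \{3,5\}, \{4\}, \{2\}$ \\
$G_2$ & $21$ & $D_4$ & $1211$ & $\{2\}, \{1,3,4\}$ \\
\hline
\end{tabular}
\vspace{2mm}
\caption{The roots $\theta$ and $\widehat\rho$} \label{t:fold}
\end{table}

For a line $\cC$ of $\cB_e$, let $\cC^\circ$ be the set of points of $\cC$
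that lie on no other line. Its complement in $\cC$ is finite. The main
theorem now reads as follows.

\begin{thm}[{\cite[Thm.\ 2.2]{GHR}}]
\label{T:fibre}
Let $\cC$ be a line of type $\alpha$ in $\cB_e$.
\begin{itemize}
\item[(a)]
The group $C_G(e)^\circ$ has finitely many orbits in $\cC$ if and only if
$n_\alpha = 1$, that is, if and only if $\widehat\alpha$ has coefficient $1$
in $\widehat\rho$.
\item[(b)]
If $n_\alpha = 1$, the orbits are $\cC^\circ$ and the individual points of
$\cC \setminus \cC^\circ$. If $n_\alpha > 1$, then $C_G(e)^\circ$ fixes
every point of $\cC$.
\end{itemize}
\end{thm}

\subsection{The varieties $\cO \cap \u$}
The assignment $gB \mapsto B \cdot (g^{-1} \cdot e)$ induces a bijection
from the $C_G(e)$-orbits in $\cB_e$ to the $B$-orbits in $\cO \cap \u$,
since both are indexed by the double cosets $C_G(e)gB$ with $g^{-1} \cdot e
\in \u$. The companion of Theorem \ref{T:fibre} for $B$-orbits comes out of
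the same argument.

\begin{thm}[{\cite[\S 2.3 and Thm.\ 2.4]{GHR}}]
\label{T:borel}
Let $\alpha \in \Pi$.
\begin{itemize}
\item[(a)]
The group $B$ has finitely many orbits in $\cO \cap \u_\alpha$ if and only
if $n_\alpha = 1$.
\item[(b)]
For each $\beta$ adjacent to $\alpha$, the set $\cO \cap \u_\alpha \cap
\u_\beta$ is a $B$-orbit. If $n_\alpha = 1$, the remaining points of $\cO
\cap \u_\alpha$ form one further $B$-orbit.
\end{itemize}
\end{thm}

All the $n_\alpha$ equal $1$ precisely in types $A_r$ and $B_r$, and there
is then one orbit for each node and each edge of $\Delta$. None of them
equals $1$ precisely in type $E_8$. This gives the two extreme cases, cf.\
\cite[Cor.\ 2.3]{GHR}.

\begin{cor}
The number of $C_G(e)$-orbits in $\cB_e$ is $2r-1$ in types $A_r$ and $B_r$,
and infinite otherwise. The group $C_G(e)^\circ$ fixes $\cB_e$ pointwise in
type $E_8$ and in no other type.
\end{cor}

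\section{Proofs of Theorems \ref{T:fibre} and \ref{T:borel}}
\label{S:proof}

The orbits in question depend only on the adjoint group of $G$, see
\cite[2.7]{Ja}. So from now on we take $G$ to be a closed subgroup of some
$\GL(V)$ as follows: $G = \GL(V)$ in type $A$; $G = \SO(V)$ or $\Sp(V)$ in
the other classical types; and $G$ is adjoint, with $V = \g$, in the
exceptional types. Because the characteristic is zero or good, the following
standard facts hold.
\begin{itemize}
\item[(F1)]
The trace form of $V$ is non-degenerate on $\g$; see \cite[I, 5.3]{SS}.
\item[(F2)]
The nilpotent variety $\cN \subseteq \g$ is normal, and Springer's map
$G \times^B \u \to \cN$, $[g,y] \mapsto g \cdot y$, is proper and
birational; see \cite[6.10, 8.5]{Ja} or \cite[Ch.\ 5]{BK}.
\end{itemize}
In (F2) it does not matter that $G$ may fail to be simply connected: outside
type $A$ its simply connected cover is separable, and so has the same Lie
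algebra. By (F2), every regular function on $G \times^B \u$ is pulled back
from $\cN$, and hence from a polynomial on $\g$.

Let $I \subseteq k[\g]$ be the ideal of all polynomials vanishing on $\cO$,
and let $J \subseteq k[\u]$ be the ideal of their restrictions to $\u$. Our
first lemma says that $J$ detects fixed points.

\begin{lem} \label{L:tangent}
Let $y \in \cO \cap \u$. Then $C_G(y)^\circ \subseteq B$ if and only if
$dh_y = 0$ for all $h \in J$.
\end{lem}

\begin{proof}
Let $K$ be $G$ or $B$, and put $\fk = \Lie K$. We first check that
\begin{equation} \label{e:separable}
T_y(K \cdot y) = [\fk,y],
\end{equation}
which is automatic in characteristic zero. By (F1) we have $\End V = \g
\oplus \m$, where the orthogonal complement $\m$ is $G$-stable and
$[\m,\g] \subseteq \m$. Grade $\End V$ by conjugation with a cocharacter of
$T$, chosen to be trivial if $K = G$ and positive on $\Pi$ if $K = B$. The
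part $A$ of non-negative degree is an associative algebra containing $K$,
and $A = \fk \oplus (A \cap \m)$. The centralizer of $y$ in the unit group
$A^\times$ is open in the vector space $\{a \in A \mid [a,y] = 0\}$. So the
$A^\times$-conjugacy class of $y$ has dimension $\dim [A,y]$, and its
tangent space at $y$ is $[A,y]$. Therefore
\[
[\fk,y] \subseteq T_y(K \cdot y) \subseteq [A,y] \cap \g = [\fk,y],
\]
which proves \eqref{e:separable}.

It follows that $\dim C_K(y) = \dim \fc_\fk(y)$ for both choices of $K$.
Thus $C_G(y)^\circ \subseteq B$ if and only if $\fc_\g(y) \subseteq \b$. Now
take orthogonal complements in $\g$. As $\b^\perp = \u$ and
$\fc_\g(y)^\perp = [\g,y] = T_y\cO$, the condition becomes $\u \subseteq
T_y\cO$. Finally, $\cO$ is open in its closure, so $T_y\cO$ is the common
kernel of the $df_y$ with $f \in I$.
\end{proof}

Next we compute $J$.

\begin{lem} \label{L:ideal}
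The ideal $J$ is generated by $x^\theta$.
\end{lem}

\begin{proof}
Let $v$ be a highest weight vector in the simple $G$-module of highest
weight $\theta$, and let $\xi$ be a linear form on this module with
$\xi(v) = 1$. By \eqref{e:weight}, the function $\xi(gv)\,x^\theta(y)$ on
$G \times \u$ is invariant under $(g,y) \mapsto (gb, b^{-1} \cdot y)$ for
$b \in B$. So (F2) gives $f_0 \in k[\g]$ with
\[
f_0(g \cdot y) = \xi(gv)\, x^\theta(y) \qquad (g \in G,\ y \in \u).
\]
For any $\alpha \in \Pi$ this vanishes on $G \cdot \u_\alpha \supseteq \cO$.
Hence $f_0 \in I$, and taking $g = 1$ shows that $x^\theta \in J$.

The greatest common divisor of the elements of $J$ is therefore a monomial
$x^\mu$ dividing $x^\theta$. Here $\mu \ne 0$, because $J$ vanishes on the
hyperplanes $\u_\alpha \subseteq \overline{\cO}$. It remains to prove that
$\mu = \theta$.

We claim that $\mu$ is dominant. Let $\beta \in \Pi$. By the definition of
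$\mu$, there are $f \in I$ and $z \in \u_\beta$ such that the polynomial
$f|_\u/x^\mu$ is non-zero at $z$. The $G$-translates of $f$ span a
finite-dimensional subspace of $I$, so $f(g \cdot y) = \sum_i a_i(g) f_i(y)$
with $a_i \in k[G]$ and $f_i \in I$. Consequently,
\[
F(g,y) = f(g \cdot y)/x^\mu(y)
\]
defines a regular function on all of $G \times \u$. By \eqref{e:weight} it
satisfies $F(gb, b^{-1} \cdot y) = \mu(b) F(g,y)$. Since $\u_\beta$ is
$P_\beta$-stable, $\psi(p) = F(p, p^{-1} \cdot z)$ is a regular function on
$P_\beta$, and
\[
\psi(1) \ne 0, \qquad \psi(pb) = \mu(b)\psi(p)
\quad (p \in P_\beta,\ b \in B).
\]
Pull $\psi$ back along the homomorphism $\SL_2 \to P_\beta$ attached to
$\beta$, which maps upper triangular matrices into $B$ and
$\diag(t,t^{-1})$ to $\beta^\vee(t)$. The result depends only on the first
column of the matrix. It is thus a non-zero regular function on
$k^2 \setminus \{0\}$, homogeneous of degree $\langle \mu, \beta^\vee
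\rangle$. Such a function is a polynomial, so $\langle \mu, \beta^\vee
\rangle \ge 0$, as claimed.

As $\theta - \mu$ is a non-negative combination of simple roots, the claim
gives $(\mu, \theta - \mu) \ge 0$. Hence
\[
|\theta|^2 \ge |\mu|^2 + |\theta - \mu|^2 .
\]
On the other hand $\theta$ is short, so all the numbers $|\beta|^2$ and
$2(\beta,\gamma)$ with $\beta, \gamma \in \Pi$ are integer multiples of
$|\theta|^2$. The positive number $|\mu|^2$ is then such a multiple too.
This forces $\mu = \theta$.
\end{proof}

Now let $y \in \cO \cap \u$, so that $x^\theta(y) = 0$. By the two lemmas,
$C_G(y)^\circ \not\subseteq B$ if and only if $x^\theta$ vanishes to order
exactly one at $y$. The order of vanishing is the sum of those $n_\beta$ for
which $x_\beta(y) = 0$. Therefore
\begin{equation} \label{e:criterion}
C_G(y)^\circ \not\subseteq B
\quad \Longleftrightarrow \quad
x_\beta(y) = 0 \text{ for exactly one } \beta \in \Pi,
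\text{ and this } \beta \text{ has } n_\beta = 1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:fibre}]
The group $H = C_G(e)^\circ$ is connected, so it stabilizes every line of
$\cB_e$, and hence also $\cC^\circ$. It fixes a point $gB \in \cC$ if and
only if $C_G(g^{-1} \cdot e)^\circ \subseteq B$. By \eqref{e:lines} and
\eqref{e:criterion}, it follows that $H$ moves $gB$ if and only if
$gB \in \cC^\circ$ and $n_\alpha = 1$.

So if $n_\alpha > 1$, all points of $\cC$ are fixed, and there are
infinitely many orbits. Suppose that $n_\alpha = 1$. Then the finitely many
points of $\cC \setminus \cC^\circ$ are fixed. Each orbit in $\cC^\circ$ is
connected and is not a point, so it is open in $\cC$. As $\cC$ is
irreducible, there is only one such orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:borel}]
Let $y \in \cO \cap \u_\alpha$. The group $C_B(y)$ is the stabilizer in
$C_G(y)$ of a point of the curve $\cB_y$, and $\dim C_G(y) = \dim T + 2$.
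So $B \cdot y$ has codimension $1$ in $\u$ if $y$ satisfies the conditions
in \eqref{e:criterion}, and codimension $2$ otherwise.

In particular, for $\beta \ne \alpha$ every orbit in $\cO \cap \u_\alpha
\cap \u_\beta$ is dense in $\u_\alpha \cap \u_\beta$, so there is at most
one. By \eqref{e:lines} there is one exactly when $\beta$ is adjacent to
$\alpha$. If $n_\alpha = 1$, each remaining orbit in $\cO \cap \u_\alpha$ is
dense in $\u_\alpha$, so there is just one of these. If $n_\alpha > 1$, no
orbit in $\cO \cap \u_\alpha$ is dense in $\u_\alpha$, and so finitely many
orbits cannot cover this dense subset.
\end{proof}

\begin{exmp}
For $G = \GL_n(k)$, with $B$ upper triangular, $x^\theta$ is the product of
the superdiagonal entries. It is the restriction to $\u$ of the
$(1,n)$-entry of $y^{n-1}$, a polynomial that visibly vanishes on $\cO$. For
$G$ of type $G_2$ we have $x^\theta = x_{\alpha_1}^2 x_{\alpha_2}$. The
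repeated factor makes the line of type $\alpha_1$ pointwise fixed, while
each of the three lines of type $\alpha_2$ that cross it consists of two
$C_G(e)^\circ$-orbits.
\end{exmp}

\begin{thebibliography}{00}

\bibitem{Ar}
M.~Artin, \emph{On isolated rational singularities of surfaces},
Amer.\ J.\ Math.\ \textbf{88} (1966), 129--136.

\bibitem{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6,
Hermann, Paris, 1968.

\bibitem{BK}
M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Progr.\ Math.\ \textbf{231}, Birkh\"auser, Boston,
2005.

\bibitem{Br}
B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety},
Invent.\ Math.\ \textbf{113} (1993), 1--20.

\bibitem{Go}
S.~M.~Goodwin, \emph{Algorithmic testing for dense orbits of Borel
subgroups}, J.\ Pure Appl.\ Algebra \textbf{197} (2005), 171--181.

\bibitem{Go2}
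\bysame, \emph{On the conjugacy classes in maximal unipotent subgroups of
simple algebraic groups}, Transform.\ Groups \textbf{11} (2006), 51--76.

\bibitem{GHR}
S.~M.~Goodwin, L.~Hille, G.~R\"ohrle, \emph{The orbit structure of Dynkin
curves}, arXiv:math/0608579 (2006).

\bibitem{Ja}
J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie
theory, Progr.\ Math.\ \textbf{228}, Birkh\"auser, Boston, 2004, 1--211.

\bibitem{JS}
B.~Johnson, E.~Sommers, \emph{Equations for some nilpotent varieties},
arXiv:1706.04820 (2017).

\bibitem{KLT}
S.~Kumar, N.~Lauritzen, J.~F.~Thomsen, \emph{Frobenius splitting of
cotangent bundles of flag varieties}, Invent.\ Math.\ \textbf{136} (1999),
603--621.

\bibitem{Ri}
R.~W.~Richardson, \emph{Conjugacy classes in Lie algebras and algebraic
groups}, Ann.\ of Math.\ (2) \textbf{86} (1967), 1--15.

\bibitem{Sl}
P.~Slodowy, \emph{Simple singularities and simple algebraic groups},
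Lecture Notes in Mathematics \textbf{815}, Springer-Verlag, 1980.

\bibitem{SS}
T.~A.~Springer, R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on
algebraic groups and related finite groups, Lecture Notes in Mathematics
\textbf{131}, Springer-Verlag, 1970, 167--266.

\bibitem{St}
R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in
Mathematics \textbf{366}, Springer-Verlag, 1974.

\end{thebibliography}
\end{document}
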